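\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\title[$p$-adic accessory parameters]{$p$-adic accessory parameters of Ap\'ery-like equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Dwork's accessory parameter problem for the Heun equations behind Ap\'ery-like recurrences. We compute the $p$-adic radius of convergence of the holomorphic solution whenever it is less than one. For odd $p$ and generic reduction, we show that the remaining parameters form a Cantor set, coded by sequences of equations with nilpotent $p$-curvature. We also prove that the Kontsevich--Odesskii series diverges $p$-adically for every odd prime, as they predicted.
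\end{abstract}

\maketitle

\section{Background and Results}

\subsection{A brief overview of context}
A Fuchsian equation with more than three singular points is not determined by its local exponents. The remaining constants are its \emph{accessory parameters}. Over $\C$, solutions converge up to the nearest singular point whatever these constants are. Over a $p$-adic field they usually do not, and \emph{Dwork's accessory parameter problem} asks for the values at which they do.

The basic case is the operator
\begin{equation}\label{eqn:L}
L=\partial_x\, x(1-Ax+Bx^2)\,\partial_x+Bx-\lambda .
\end{equation}
If $B(A^2-4B)\neq0$, it has four singular points, all with unipotent monodromy, and $\lambda$ is its only accessory parameter. The power series solution $f_\lambda=\sum_{n\ge0}u_n(\lambda)x^n$ is given by $u_0=1$ and the \emph{Ap\'ery-like recurrence}
\begin{equation}\label{eqn:rec}
(n+1)^2u_{n+1}=\bigl(An(n+1)+\lambda\bigr)u_n-Bn^2u_{n-1}.
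\end{equation}
The triple $(A,B,\lambda)=(11,-1,3)$ gives Ap\'ery's numbers for $\zeta(2)$. Beukers \cite{Beu02} posed Dwork's problem for this family: \emph{given $p$-adically integral $A$ and $B$, for which $\lambda$ does $f_\lambda$ converge on the open unit disc?} Since $u_n$ has the denominator $n!^2$, this puts infinitely many conditions on a single number.

A second $p$-adic question about \eqref{eqn:L} comes from Kontsevich and Odesskii \cite{KO20}. They found a power series over $\Q$ which lifts the $p$-determinants of one such operator for all $p$ at once. They observed that its $p$-adic radius of convergence seems to be zero for every $p>2$.

In this paper we answer the first question by an exact criterion, which becomes an explicit parametrization in the generic case. We also confirm the prediction of Kontsevich and Odesskii.

\subsection{Main results}
Fix a prime $p$ and an algebraically closed, spherically complete field $\Omega\supseteq\C_p$, with $|p|=1/p$. Let $\cO$ be its valuation ring and $\kappa$ its residue field. For $A,B\in\cO$, put
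\[
\Sigma=\{\lambda\in\Omega: f_\lambda \text{ converges for } |x|<1\}.
\]
Our first result shows that convergence forces integrality, and gives the radius when convergence fails.

\begin{thm}[Theorem \ref{thm:radius}]\label{thm:intro-radius}
If $|u_{p^k}(\lambda)|\le1$ for all $k\geq 0$, then $f_\lambda\in\cO[\![x]\!]$. Otherwise, let $k$ be the least index with $|u_{p^k}(\lambda)|>1$. Then $f_\lambda$ has radius of convergence
\[
\bigl(p^{2/(p-1)}\,|u_{p^k}(\lambda)|\bigr)^{-1/p^k}<1 .
\]
\end{thm}

Let $V\in\kappa[\lambda]$ be the reduction of the monic polynomial $p!^2u_p(\lambda)$, which has degree $p$. Let $Z\subset\kappa$ be its set of roots, and write $\mu(z)$ for the multiplicity of $z\in Z$. These roots are the parameters for which the reduction of $L$ has nilpotent $p$-curvature (Lemma \ref{lem:pcurv}). Define the \emph{digits} $z_k(\lambda)\in\kappa$ of $\lambda\in\Sigma$ by
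\[
z_k(\lambda)^{p^k}=\overline{u_{p^k}(\lambda)},\qquad k\ge0,
\]
where the bar denotes reduction. Our main result is that these digits can be prescribed freely in $Z$.

\begin{thm}[Theorem \ref{thm:coding}]\label{thm:intro-coding}
The digits define a surjection $\Sigma\to Z^{\N}$ with the following properties.
\begin{enumerate}
\item[(i)] If $n=\sum n_kp^k$ in base $p$, then $\overline{u_n(\lambda)}=\prod_k \overline{u}_{n_k}(z_k(\lambda))^{p^k}$.
\item[(ii)] If $d=\prod_k\mu(z_k)$ is finite, the fiber over $(z_k)$ has at most $d$ points.
\item[(iii)] If $V$ is separable, the map is a bijection. In that case $|\lambda-\lambda'|=p^{-2k}$, where $k$ is the first position at which the digits of $\lambda$ and $\lambda'$ differ. In particular $\Sigma$ is a Cantor set, and it lies in $\C_p$ if $A,B\in\C_p$.
\end{enumerate}
\end{thm}

For odd $p$ and $|B|=1$, the polynomial $V$ is separable unless $A^2/B$ lies in one of finitely many residue classes (Lemma \ref{lem:separable}). Over $\Q_p$ only the roots in $\F_p$ matter. When those are simple, $\Sigma\cap\Q_p$ is empty, a single point, or a Cantor set (Corollary \ref{cor:rational}).

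\begin{rem}\label{rem:scope}
Theorem \ref{thm:intro-radius} and Theorem \ref{thm:intro-coding}(i),(ii) hold for all $p$ and all $A,B\in\cO$. However, we do not determine the shape of a fiber over a sequence containing multiple roots infinitely often. We only present it as an intersection of finite unions of discs (Proposition \ref{prop:discs}). This concerns every fiber when $p=2$. For $A=B=0$ such a fiber is a disc, and we do not know whether it can contain one when $\max(|A|,|B|)=1$.
\end{rem}

For the second question, consider the operator
\begin{equation}\label{eqn:KO}
\partial_x\,x(x-1)(x-t)\,\partial_x+x ,
\end{equation}
which is $tL$ for $(A,B,\lambda)=(1+t^{-1},t^{-1},0)$. For small $t\in\C$, its monodromy on the annulus $|t|<|x|<1$ has eigenvalues $e^{\pm2\pi i\nu(t)}$. By \cite[Section 1]{KO20}, $\nu(t)=\frac12t+\frac1{24}t^2+\cdots$ is a convergent series with rational coefficients, and
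\[
h(t)=\nu(t)^2=\sum_nc_nt^n=\tfrac14t^2+\tfrac1{24}t^3+\tfrac{101}{576}t^4+\cdots
\]
reduces modulo $(p,t^{p-1})$ to the $p$-determinant of \eqref{eqn:KO}.

\begin{thm}[Theorem \ref{thm:divergence}]\label{thm:intro-KO}
For every odd prime $p$,
\[
\limsup_{n\to\infty}\frac{\log_p|c_n|_p}{n\log_pn}\ \ge\ \frac12 .
\]
In particular, the $p$-adic radius of convergence of $h$ is zero.
\end{thm}

\subsection{Methods}
The model for Theorems \ref{thm:intro-radius} and \ref{thm:intro-coding} is the series $(1+x)^\lambda$. Its coefficients $\binom\lambda n$ span a ring, and the residues of $\binom{\lambda}{p^k}$ are the $p$-adic digits of $\lambda\in\Z_p$. A known product formula for $f_\lambda(x)f_\lambda(y)$ shows that the $u_n(\lambda)$ also span a ring. The kernel of this formula is the inverse square root of a polynomial of degree two in each variable. That degree bound makes the structure constants factor digit by digit modulo $p$. We obtain one relation expressing $p^2u_{p^{k+1}}$ through the earlier coefficients, and both theorems follow from it.

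For Theorem \ref{thm:intro-KO}, the exponent $\nu$ is an approximate zero of a large tridiagonal determinant. A shift by $m=p^j$ combined with a reflection makes this determinant symmetric about $\nu=m/2$. That point is far from $0$ in $\C$, but close to $0$ in $\Q_p$. If $\nu(t)$ converged $p$-adically, it would cross this point, and the symmetry would produce an approximate double zero. A count of zeros modulo $p$ and the three-term recurrence rule this out.

\subsection{Related work}
Beukers \cite{Beu02} treated special cases of the first question. We know of no earlier answer for general $A$ and $B$. The problem of finding triples for which every $u_n$ is a rational integer was studied by Zagier \cite{Zag09}, whose conjectural classification we do not address. For his sporadic sequences the Lucas congruences are known \cite{MS16}. They correspond to constant digits in Theorem \ref{thm:intro-coding}(i). Growth estimates for convergent solutions of general equations are given in \cite{CD91}.

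The characteristic $p$ form of the problem, which is to describe $Z$, is studied in \cite{Dwo90, Bou07}. Its simple points are the ordinary indigenous bundles of Mochizuki \cite{Moc96}, who lifts them canonically to equations with a Frobenius structure. Points fixed by a power of Frobenius on $p$-adic moduli of connections are counted in \cite{Lef26}. We assume no Frobenius structure.

The product formula is not new. It appears in the work of Kontsevich \cite{Kon09}, Wan--Zudilin \cite{WZ12} and Golyshev--Mellit--Rubtsov--van Straten \cite{GMRS21}. Deducing Lucas congruences from a degree bound is also a standard argument, see for instance \cite{RY15}.

Playing a shift symmetry of a determinant against a bound on its degree is the technique applied to $p$-curvature in \cite{EV24} and \cite[Section 5]{Lee23}. We use it directly in Lemma \ref{lem:pcurv}, and in an approximate form in Section \ref{sec:KO}. Lemma \ref{lem:gap} is a quantitative $p$-adic version of Ince's argument that two periodic Mathieu functions cannot coexist \cite{Inc22}.

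\subsection{Organization of the paper}
In Section \ref{sec:ring} we compute the $p$-curvature of $L$ and study the ring spanned by the $u_n$. In Section \ref{sec:dwork} we prove Theorems \ref{thm:intro-radius} and \ref{thm:intro-coding}. In Section \ref{sec:KO}, which can be read independently, we prove Theorem \ref{thm:intro-KO}.

\section{Ap\'ery-like polynomials and $p$-curvature}\label{sec:ring}
This section is algebraic. Its main result is Proposition \ref{prop:relation}, which relates consecutive coefficients $u_{p^k}$ and $u_{p^{k+1}}$.

\subsection{Assumptions and notations}
We write $v=-\log_p|\cdot|$ for the valuation, and $n_k$ for the $k$th digit of an integer $n\geq0$ in base $p$. Set
\[
U_k=u_{p^k},\qquad P_n=n!^2u_n .
\]
By \eqref{eqn:rec},
\begin{equation}\label{eqn:P}
P_{n+1}=\bigl(\lambda+An(n+1)\bigr)P_n-Bn^4P_{n-1}.
\end{equation}
Thus $P_n\in\Z[A,B,\lambda]$ is monic of degree $n$ in $\lambda$, and $V=\overline{P}_p$. A superscript $(k)$ denotes the substitution $(A,B)\mapsto(A^{p^k},B^{p^k})$.

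\subsection{$p$-curvature}
We first identify the set $Z$.

\begin{lem}\label{lem:pcurv}
Let $A,B,\lambda\in\kappa$. The eigenvalues $\sigma$ of the $p$-curvature of $L$ along $x\partial_x$ are the solutions of
\[
(x^{-1}-A+Bx)^p\,\sigma^2=V(\lambda).
\]
In particular, the $p$-curvature is nilpotent if and only if $\lambda\in Z$.
\end{lem}
\begin{proof}
We have
\[
Lx^s=s^2x^{s-1}-\bigl(As(s+1)+\lambda\bigr)x^s+B(s+1)^2x^{s+1}.
\]
Let $\Delta(s)$ be the determinant of $x^{-s}Lx^s$ acting on $\kappa(x)$ over $\kappa(x^p)$. It has degree $2p$ in $s$, and conjugation by $x$ gives $\Delta(s+1)=\Delta(s)$. Hence $\Delta$ is a quadratic polynomial in $\sigma=s^p-s$. Its leading coefficient is the norm $(x^{-1}-A+Bx)^p$. At $s=0$ the matrix in the basis $1,\dots,x^{p-1}$ is tridiagonal, so $\Delta(0)=-V(\lambda)$ by \eqref{eqn:P}.

As a polynomial in $\sigma$, $\Delta$ is the reduced norm of $L$. Up to its leading coefficient, this is the characteristic polynomial of the $p$-curvature \cite{BCS14}. The $p$-curvature has trace zero, because the Wronskian $1/(x(1-Ax+Bx^2))$ is rational. So the linear term of $\Delta$ vanishes.
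\end{proof}

\subsection{The product formula}
For the rest of this section $A,B,\lambda$ are indeterminates. Put
\[
E=1-Bxy-w(x+y),\qquad F=xyw\bigl(w-A+B(x+y)\bigr),\qquad Q=E^2-4F .
\]
Define $c_{mn}^l\in\Z[A,B]$ by
\begin{equation}\label{eqn:kernel}
K=Q^{-1/2}=\sum_{i\ge0}\binom{2i}{i}\frac{F^i}{E^{2i+1}}=\sum_{m,n,l\geq 0}c_{mn}^l\,x^my^nw^l .
\end{equation}
Note that $c_{mn}^l=0$ for $l>m+n$. Since $K|_{y=0}=(1-xw)^{-1}$, we have $c_{m0}^l=\delta_{ml}$. We include a proof of the following known formula.

\begin{prop}[\cite{Kon09, WZ12, GMRS21}]\label{prop:product}
For all $m,n\ge0$, we have $u_mu_n=\sum_lc_{mn}^lu_l$.
\end{prop}
\begin{proof}
Let $\phi(x)=x(1-Ax+Bx^2)$, $\cL_x=\partial_x\phi(x)\partial_x+Bx$ and $e=B+w^2-2Aw$. Then $Q=\alpha x^2+\beta x+\gamma$, where
\[
\alpha=(By-w)^2,\qquad \beta=-2w(1+By^2)-2ye,\qquad\gamma=(1-yw)^2 .
\]
One finds $\beta^2-4\alpha\gamma=16\,\phi(y)\,w(w^2-Aw+B)$. Using $(\partial_xQ)^2=4\alpha Q+\beta^2-4\alpha\gamma$, we get
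\begin{multline*}
Q^{5/2}\cL_xK=12\,\phi(x)\phi(y)\,w(w^2-Aw+B)\\
+Q\bigl(w(1+Bx^2)(1+By^2)+e(x+y)(1+Bxy)-2xy(2Bw+Ae)\bigr).
\end{multline*}
This is symmetric in $x$ and $y$, so $\cL_xK=\cL_yK$.

Let $\psi_n(x)=\sum_{m,l}c_{mn}^lu_lx^m$. Taking the coefficient of $y^n$ and replacing $w^l$ by $u_l$ gives
\[
(n+1)^2\psi_{n+1}=\bigl(\cL_x+An(n+1)\bigr)\psi_n-Bn^2\psi_{n-1}.
\]
We have $\psi_0=f_\lambda$ and $\cL_xf_\lambda=\lambda f_\lambda$. By \eqref{eqn:rec} and induction, $\psi_n=u_nf_\lambda$.
\end{proof}

\subsection{Reduction modulo $p$}
Let $\cR$ be the free $\Z_{(p)}[A,B]$-module with basis $u_0,u_1,\dots$, and let $\cR_{<N}$ be the span of $u_0,\dots,u_{N-1}$. By Proposition \ref{prop:product}, $\cR$ is a ring.

\begin{prop}\label{prop:relation}
The following hold in $\cR$.
\begin{enumerate}
\item[(i)] The monomials $\prod_kU_k^{n_k}$ for $n<N$ form a basis of $\cR_{<N}$.
\item[(ii)] $u_n\equiv\prod_ku^{(k)}_{n_k}(U_k)$ modulo $p\cR$.
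\item[(iii)] For each $k\geq0$ there are $\epsilon_k\in\Z_{(p)}^\times$ and $G_k\in\cR_{<p^{k+1}}$ such that
\begin{equation}\label{eqn:relation}
P_p^{(k)}(U_k)=p^2\epsilon_k\,U_{k+1}+p\,G_k .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
The monomial in (i) lies in $\cR$, has degree $n$ in $\lambda$, and has leading coefficient $\prod_k(p^k!)^{-2n_k}$. By Legendre's formula this is a unit times $n!^{-2}$. So the monomials are triangular in the basis $u_n$ with unit diagonal entries, which proves (i).

For odd $p$ we have $K=Q^{(p-1)/2}K^p$. For $p=2$, \eqref{eqn:kernel} gives $K\equiv 1/E$, and hence $K\equiv EK^2$. In both cases
\[
K(x,y,w)\equiv J(x,y,w)\,K^{(1)}(x^p,y^p,w^p)\pmod p,
\]
where $J$ is a polynomial of degree at most $p-1$ in each of $x,y,w$. Comparing coefficients and iterating, we obtain
\begin{equation}\label{eqn:lucas}
c_{mn}^l\equiv\prod_k\bigl(c_{m_kn_k}^{l_k}\bigr)^{(k)}\pmod p .
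\end{equation}
Since $c_{m0}^l=c_{0m}^l=\delta_{ml}$, this implies $u_n\equiv\prod_ku_{n_kp^k}$ modulo $p\cR$.

The constants $c_{1n}^l$ are those of the recurrence \eqref{eqn:rec}, because $u_1=\lambda$. Thus for $0\le n<p$, \eqref{eqn:lucas} gives
\[
U_k\,u_{np^k}\equiv(n+1)^2u_{(n+1)p^k}-A^{p^k}n(n+1)\,u_{np^k}+B^{p^k}n^2\,u_{(n-1)p^k}.
\]
For $n=p-1$ the first term on the right is absent from \eqref{eqn:lucas}, but it is zero modulo $p\cR$ anyway. Comparing with \eqref{eqn:P}, we find
\[
n!^2u_{np^k}\equiv P_n^{(k)}(U_k)\pmod{p\cR},\qquad 0\le n\le p .
\]
The cases $n<p$ prove (ii). The case $n=p$ shows that $P_p^{(k)}(U_k)\in p\cR$. This element has degree $p^{k+1}$ in $\lambda$. The coefficient of $U_{k+1}$ in its expansion is $(p^{k+1}!)^2/(p^k!)^{2p}$, which has valuation $2$. This proves (iii).
\end{proof}

\section{Convergence on the unit disc}\label{sec:dwork}
We now specialize to $A,B\in\cO$ and read off the set $\Sigma$ from the relation \eqref{eqn:relation}.

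\subsection{The radius of convergence}

\begin{thm}\label{thm:radius}
Let $\lambda\in\Omega$ and $\varrho_i=|U_i(\lambda)|$. If $\varrho_i\le1$ for all $i$, then $|u_n(\lambda)|\le1$ for all $n$. Otherwise, let $k$ be the least index with $\varrho_k>1$. Then $\varrho_{i+1}=p^2\varrho_i^p$ for all $i\ge k$, and $f_\lambda$ has radius of convergence $R=(p^{2/(p-1)}\varrho_k)^{-1/p^k}$.
\end{thm}
\begin{proof}
The first claim follows from Proposition \ref{prop:relation}(i).

For the second, let $i\ge k$ and suppose that $\varrho_{l+1}=p^2\varrho_l^p$ for $k\le l<i$. A monomial $\prod_l U_l^{n_l}$ with $n<p^{i+1}$ has absolute value at most
\[
\prod_{l=k}^i\varrho_l^{p-1}\le\varrho_i^{p-1}\prod_{l=k}^{i-1}\frac{\varrho_{l+1}}{\varrho_l}=\frac{\varrho_i^p}{\varrho_k}<\varrho_i^p .
\]
Hence $|G_i(\lambda)|<\varrho_i^p$. On the other hand $|P_p^{(i)}(U_i)|=\varrho_i^p$, since $P_p^{(i)}$ is monic and integral and $\varrho_i>1$. Now \eqref{eqn:relation} gives $\varrho_{i+1}=p^2\varrho_i^p$, completing the induction.

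It follows that $\varrho_i=p^{-2/(p-1)}R^{-p^i}$ for $i\ge k$, so the radius is at most $R$. Since $R<1$, we also have $\varrho_i\le R^{-p^i}$ for every $i\geq 0$. Proposition \ref{prop:relation}(i) then gives $|u_n(\lambda)|\le R^{-n}$ for all $n$, so the radius is exactly $R$.
\end{proof}

\subsection{Nested discs}
Put $\Sigma_k=\{\lambda\in\Omega:|U_k(\lambda)|\le1\}$. Theorem \ref{thm:radius} shows that
\[
\cO=\Sigma_0\supseteq\Sigma_1\supseteq\cdots,\qquad\Sigma=\bigcap_k\Sigma_k .
\]

We recall the shape of such a set. Around each zero of $U_k$ there is a unique closed disc on which $U_k$ has supremum norm $1$. These discs are pairwise equal or disjoint. They cover $\Sigma_k$, as one sees by taking the zero nearest to a given point. We call them the \emph{components} of $\Sigma_k$. The \emph{degree} of a component is the number of zeros of $U_k$ in it, counted with multiplicity. If an affine coordinate $T$ identifies a component of degree $d$ with $\cO$, then $U_k\in\cO[T]$ and its reduction has degree $d$. Every component of $\Sigma_{k+1}$ lies in a component of $\Sigma_k$.

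\begin{prop}\label{prop:discs}
Let $\D$ be a component of $\Sigma_k$ of degree $d$ and radius $r$.
\begin{enumerate}
\item[(i)] On each component $\D'\subseteq\D$ of $\Sigma_{k+1}$, the function $\overline{U}_k$ is constant, equal to $z^{p^k}$ for some $z\in Z$.
\item[(ii)] For each $z\in Z$, the degrees of the corresponding components $\D'$ add up to $d\mu(z)$.
\item[(iii)] Each of them has radius at most $r\,p^{-2/(d\mu(z))}$, with equality if $d\mu(z)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Identify $\D$ with $\cO$ by a coordinate $T$. The polynomials $U_0,\dots,U_k$ are bounded by $1$ on $\D$, so they lie in $\cO[T]$. By Proposition \ref{prop:relation}(i), so does $G_k$. Hence \eqref{eqn:relation} shows that $\Phi=p^2\epsilon_kU_{k+1}$ lies in $\cO[T]$, with reduction
\[
\overline\Phi(T)=\prod_{z\in Z}\bigl(\overline U_k(T)-z^{p^k}\bigr)^{\mu(z)}\neq0 .
\]
On $\D'$ we have $|\Phi|\le p^{-2}$. So $\D'$ lies in the residue class of a single root of $\overline\Phi$, which proves (i).

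The number of zeros of $\Phi$ in a residue class is the multiplicity of the corresponding root of $\overline\Phi$. Since $\overline U_k$ has degree $d$, this proves (ii).

Finally, let $a\in\D'$ be a zero of $\Phi$, and let $b_1,\dots,b_e$ be the zeros in its residue class, so that $e\le d\mu(z)$. For $\rho<1$, the supremum of $|\Phi|$ on $|T-a|\le\rho$ is
\[
\prod_i\max(\rho,|a-b_i|)\ge\rho^e ,
\]
with equality if $e=1$. This supremum equals $p^{-2}$ when $\rho$ is the radius of $\D'$ in the coordinate $T$. This proves (iii).
\end{proof}

\begin{thm}\label{thm:coding}
The digits define a surjection $\Sigma\to Z^\N$ which satisfies properties (i)--(iii) of Theorem \ref{thm:intro-coding}.
\end{thm}
\begin{proof}
The digits lie in $Z$ by Proposition \ref{prop:discs}(i). Property (i) is the reduction of Proposition \ref{prop:relation}(ii), since $\overline u_n^{(k)}(z^{p^k})=\overline u_n(z)^{p^k}$ for $n<p$.

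Fix $\mathbf z=(z_k)\in Z^\N$. Let $\Sigma_k(\mathbf z)$ be the union of the components of $\Sigma_k$ on which $\overline U_i=z_i^{p^i}$ for all $i<k$. The fiber over $\mathbf z$ is $\bigcap_k\Sigma_k(\mathbf z)$. By Proposition \ref{prop:discs}(ii), the components in $\Sigma_k(\mathbf z)$ have total degree $\prod_{i<k}\mu(z_i)$, and each of them contains a component in $\Sigma_{k+1}(\mathbf z)$. Since $\Omega$ is spherically complete, the fiber is nonempty.

Suppose that $d=\prod_k\mu(z_k)$ is finite. Then $\Sigma_k(\mathbf z)$ consists of at most $d$ discs, each of radius at most $p^{-2k/d}$. This proves property (ii).

If $d=1$, then $\Sigma_k(\mathbf z)$ is a single disc of degree $1$ and radius $p^{-2k}$. On this disc $\overline U_k$ is an affine function of $\overline T$. So two points of $\Sigma$ in it with different $k$th digits lie in different residue classes, and their distance is $p^{-2k}$. Moreover, the point with digits $\mathbf z$ is the limit of the unique zeros of $U_k$ in $\Sigma_k(\mathbf z)$. These lie in $\C_p$ if $A$ and $B$ do. This proves property (iii).
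\end{proof}

\subsection{Separability and rational parameters}
We next check that Theorem \ref{thm:intro-coding}(iii) describes the generic case.

\begin{lem}\label{lem:separable}
Let $p$ be odd and $|B|=1$. Then $V$ is separable, unless the reduction of $A^2/B$ belongs to a finite subset of $\overline\F_p$ depending only on $p$.
\end{lem}
\begin{proof}
Work in characteristic $p$ and write $B=b^2$. By \eqref{eqn:P}, $V$ is the characteristic polynomial of the symmetric tridiagonal matrix with diagonal entries $-An(n+1)$, for $0\le n<p$, and entries $bn^2$ joining $n-1$ to $n$. This matrix commutes with the involution $n\mapsto p-1-n$. So $V=V_+V_-$, where the factors come from the even and odd vectors.

If $b\ne0$, every eigenspace is a line, so $V_+$ and $V_-$ are coprime. At $(A,b)=(1,0)$ both factors are separable, because the values $n(n+1)$ for $0\le n\le(p-1)/2$ are distinct. Hence the discriminant of $V$ is a nonzero element of $\F_p[A,B]$. It is homogeneous of even weight when $A$ and $B$ have weights $1$ and $2$, and the claim follows.
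\end{proof}

\begin{cor}\label{cor:rational}
Let $A,B\in\Z_p$. Suppose that $V$ has exactly $r$ roots in $\F_p$, all of them simple. Then the digits give a bijection $\Sigma\cap\Q_p\to(Z\cap\F_p)^\N$. Thus $\Sigma\cap\Q_p$ is empty if $r=0$, a point if $r=1$, and a Cantor set of Hausdorff dimension $\frac12\log_pr$ if $r\ge2$.
\end{cor}
\begin{proof}
A point of $\Sigma\cap\Q_p$ has its digits in $\F_p$. Conversely, let $\mathbf z\in(Z\cap\F_p)^\N$. The unique zero of $U_k$ in $\Sigma_k(\mathbf z)$ has the same first $k$ digits as each of its conjugates over $\Q_p$, so it lies in $\Q_p$. Hence the limit of these zeros lies in $\Q_p$. The distance formula in the proof of Theorem \ref{thm:coding} gives the dimension.
\end{proof}

\begin{exmp}
For $p=3$ we have $V=\lambda(\lambda^2-A\lambda+B)$. This is separable exactly when the four singular points are distinct modulo $3$.

For $(A,B)=(11,-1)$, the only root in $\F_3$ is $0$. So Ap\'ery's value $\lambda=3$ is the only $\lambda\in\Q_3$ for which $f_\lambda$ converges on the open $3$-adic unit disc. For $(A,B)=(0,-1)$, all three roots are rational, and $\Sigma$ is a Cantor set in $\Z_3$ of dimension $\frac12$.
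\end{exmp}

\section{Divergence of the Kontsevich--Odesskii series}\label{sec:KO}
In this section we prove Theorem \ref{thm:intro-KO}. We use the variable $\tau=t/(1+t)^2$, so that $t\in\tau+\tau^2\Z[\![\tau]\!]$, and we write $\nu(\tau)$ for the exponent as a series in $\tau$.

\subsection{Truncated determinants}
Fix positive integers $m$ and $M$, and let $\delta^2=\tau$. For $-M-m-1\le l\le M$, write $s=\nu+l$. Let $\mathsf T$ be the symmetric tridiagonal matrix indexed by these $l$, with entries
\[
\mathsf T_{l,l}=s(s+1),\qquad \mathsf T_{l-1,l}=\mathsf T_{l,l-1}=-\delta s^2 .
\]
Its determinant is a polynomial $D(\nu,\tau)\in\Z[\nu,\tau]$.

\begin{lem}\label{lem:det}
We have $D(m-\nu,\tau)=D(\nu,\tau)$ and $D(\nu(\tau),\tau)\in\tau^{M}\Q[\![\tau]\!]$.
\end{lem}
\begin{proof}
The substitution $(\nu,l)\mapsto(m-\nu,-1-m-l)$ preserves the range of $l$ and sends $s$ to $-1-s$. It therefore preserves the matrix, which proves the first claim.

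For the second claim we work over $\C$, with $t\ne0$ small and $\nu=\nu(t)$. The operator \eqref{eqn:KO} has a nonzero solution $\sum_{l\in\Z}r_lx^{\nu+l}$ on $|t|<|x|<1$. Put $\rho_l=r_lt^{l/2}$ and $\delta=t^{1/2}/(1+t)$. Then $\rho_l\to0$ as $l\to\pm\infty$, and the equation becomes
\[
s(s+1)\rho_l=\delta\bigl(s^2\rho_{l-1}+(s+1)^2\rho_{l+1}\bigr).
\]
Take $t$ so small that $|\nu|\le\frac12$ and $6|\delta|<1$. For $l\notin\{0,-1\}$ we then have
\[
|\rho_l|\le6|\delta|\max(|\rho_{l-1}|,|\rho_{l+1}|).
\]
So $|\rho_l|$ is largest at some $l_0\in\{0,-1\}$. After normalizing $\rho_{l_0}=1$, we get $|\rho_l|\le(6|\delta|)^{\operatorname{dist}(l,\{0,-1\})}$.

Apply $\mathsf T$ to the truncation of $\rho$. Only the first and last entries of the result can be nonzero, and both are $O(\delta^M)$ as $t\to0$. The two entries of the adjugate of $\mathsf T$ joining $l_0$ to these positions each contain at least $M$ off-diagonal factors, so they are $O(\delta^M)$ too. Hence $\det\mathsf T=(\det\mathsf T)\rho_{l_0}=O(\delta^{2M})$.
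\end{proof}

\subsection{The center of symmetry}
From now on $p$ is odd and $j\ge3$. We take
\[
m=p^j,\qquad M=2m-2,\qquad S=M+\tfrac m2=\tfrac{5m}2-2 .
\]
At $\nu=m/2$, the values $s$ are the half-integers in $[-S-1,S]$. Put $\omega_s=s^2/(s^2-1)$. For an interval $I$ of half-integers, define
\[
H_I(\tau)=\sum_{I'}\prod_{s\in I'}(-\tau\omega_s),
\]
where $I'$ runs over the subsets of $I$ with no two consecutive elements. Expanding the determinant gives
\[
D(m/2,\tau)=\Pi\cdot H_{[-S,S]}(\tau),\qquad \Pi=\prod_{s=-S-1}^{S}s(s+1).
\]
We have $v(\Pi)\le4\,v((2S+2)!)\le10m$.

Now put $\tau=m\xi$, and define
\[
X_s(\xi)=9H_{[s,S]}(m\xi),\qquad X=X_{3/2},\qquad Y=X_{3/2}+\tfrac23m\xi\,X_{5/2}.
\]
A subset $I'$ contains at most one of $\pm\frac12$, and $\omega_{\pm1/2}=-\frac13$. Using $\omega_{-s}=\omega_s$, we obtain the factorization
\begin{equation}\label{eqn:factor}
81\,D(m/2,m\xi)=\Pi\cdot X(\xi)\,Y(\xi).
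\end{equation}

\begin{lem}\label{lem:modp}
The polynomials $X$, $Y$ and $X_{m/2+2}$ lie in $\Z_p[\xi]$. Modulo $p$,
\[
X\equiv Y\equiv(1-\xi^2)(9-\xi^2),\qquad X_{m/2+2}\equiv9-\xi^2 .
\]
\end{lem}
\begin{proof}
Call $s\in[\frac32,S]$ \emph{special} if $s\equiv\pm1$ modulo $m\Z_p$. There are four special values, namely $\frac m2\pm1$ and $\frac{3m}2\pm1$. No two of them are consecutive, and all are at least $\frac52$. They satisfy
\[
m\,\omega_{m/2\pm1}\in\pm1+m\Z_p,\qquad 3m\,\omega_{3m/2\pm1}\in\pm1+m\Z_p .
\]
For any other $s$, at most one of $s\pm1$ is divisible by $p$. So $v(s^2-1)<j$ and $m\omega_s\in p\Z_p$.

It follows that, after multiplication by $9$, every term containing a non-special $s$ lies in $p\Z_p[\xi]$. This includes the case $p=3$. The remaining terms give $(1-\xi^2)(9-\xi^2)$ for $X_{3/2}$ and $X_{5/2}$, and $9-\xi^2$ for $X_{m/2+2}$. Since $\frac23m\in p\Z_p$, the claim for $Y$ follows.
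\end{proof}

Thus each of $X$ and $Y$ has exactly one zero in $1+p\Z_p$, and that zero is simple. The next lemma shows that the two zeros cannot be too close.

\begin{lem}\label{lem:gap}
For every $\xi_0\in1+p\Z_p$,
\[
\min\bigl(v(X(\xi_0)),v(Y(\xi_0))\bigr)\le\tfrac12j(m+3)+m+2 .
\]
\end{lem}
\begin{proof}
Evaluate all polynomials at $\xi_0$, and put $a_s=\min(v(X_s),v(X_{s+1}))$. We have
\[
X_s=X_{s+1}-m\xi_0\,\omega_sX_{s+2},\qquad v(m\omega_s)\le j+2v(s).
\]
Hence $a_{s+1}\ge a_s-j-2v(s)$. By Lemma \ref{lem:modp}, $X_{m/2+2}\equiv8$ is a unit, so $a_{m/2+2}\le0$. Summing over the $(m+1)/2$ values $s=\frac32,\dots,\frac m2+1$ gives
\[
a_{3/2}\le\tfrac12j(m+1)+2v((m+2)!)\le\tfrac12j(m+1)+m+2 .
\]
Finally, the definition of $Y$ gives $a_{3/2}\ge\min(v(X),v(Y))-j$.
\end{proof}

\subsection{Growth of the coefficients}
We can now compare the two estimates.

\begin{thm}\label{thm:divergence}
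Let $p$ be an odd prime and $j\ge15$. There is an index $1\le n\le2p^j-2$ such that
\[
v(c_{n+2})\le-\bigl(\tfrac j2-7\bigr)n .
\]
Consequently Theorem \ref{thm:intro-KO} holds.
\end{thm}
\begin{proof}
Let $c\ge0$ be the least real number such that $v(c_{n+2})\ge-cn$ for $1\le n\le M$. We must show that $c\ge j/2-7$, so we may assume $c<j$.

Consider the series whose $n$th coefficient has valuation at least $-cn$ for all $n\le M$. They form a ring, which contains $4h/t^2$. This ring is preserved by the substitution $t=t(\tau)$. Since $p$ is odd, it is also preserved by taking the square root of a series with constant term $1$. Therefore
\[
\nu(\tau)=\frac\tau2\Bigl(1+\sum_{n\ge1}\nu_n\tau^n\Bigr),\qquad v(\nu_n)\ge-cn\quad(n\le M).
\]
Let $\tilde\nu(\tau)$ be the polynomial obtained by keeping only the terms with $n\le M$. Since $j>c$, Hensel's lemma gives $\xi_0\in1+p\Z_p$ with $\tilde\nu(m\xi_0)=m/2$.

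By Lemma \ref{lem:det}, the polynomial $W(\tau)=D(\tilde\nu(\tau),\tau)$ is divisible by $\tau^M$. Its $n$th coefficient has valuation at least $-cn$ for every $n$, because the same is true of $\tilde\nu$ and $D$ has integer coefficients. So $W(m\xi)$ and its derivative in $\xi$ both have valuation at least $(j-c)M$ at $\xi_0$.

The symmetry in Lemma \ref{lem:det} gives $\partial_\nu D(m/2,\tau)=0$. Hence $W(m\xi)$ and $D(m/2,m\xi)$ have the same value and the same derivative at $\xi_0$. By \eqref{eqn:factor} and $v(\Pi)\le10m$, at $\xi_0$ we have
\[
v(XY)\ge2N,\qquad v(X'Y+XY')\ge2N,\qquad\text{where } N=(j-c)(m-1)-5m .
\]
By Lemma \ref{lem:modp}, $X'(\xi_0)\equiv Y'(\xi_0)\equiv-16$ are units. So the $p$-adic integers $X'Y$ and $XY'$ have sum and product of valuation at least $2N$. It follows that both have valuation at least $N$, and so do $X(\xi_0)$ and $Y(\xi_0)$.

Lemma \ref{lem:gap} now gives
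\[
(j-c)(m-1)-5m\le\tfrac12j(m+3)+m+2 .
\]
Rearranging, $c(m-1)\ge(\frac j2-6)(m-1)-2j-8$. Since $2j+8\le m-1$, we conclude that $c\ge\frac j2-7$.

As $j\to\infty$, the indices $n$ obtained in this way tend to infinity, and they satisfy $\log_p(n+2)\le j+1$. This gives the limit superior in Theorem \ref{thm:intro-KO}.
\end{proof}

\begin{cor}
The series $h(t)$ satisfies no nontrivial algebraic differential equation over $\C(t)$.
\end{cor}
\begin{proof}
Since $h\in\Q[\![t]\!]$, such an equation could be chosen with rational coefficients. By Sibuya and Sperber \cite{SS81}, a power series over a number field which satisfies a nontrivial algebraic differential equation has positive radius of convergence at every finite place. This contradicts Theorem \ref{thm:intro-KO}.
\end{proof}

\end{document}
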